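\documentclass{article}
\usepackage[totalwidth=14.0cm,totalheight=21.0cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,url}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\avg}{\mathsf{avg}}
\newcommand{\ess}{\mathsf{ess}}
\newcommand{\vars}{\mathsf{vars}}
\newcommand{\pairs}{\mathsf{pairs}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Every Permutation Constraint Satisfaction Problem Parameterized Above Average Has a Kernel with a Linear Number of Variables and a Single-Exponential Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Permutation-CSP of arity $r$, each constraint is an $r$-tuple of variables whose relative order should belong to a fixed set $\Pi\subseteq\mathcal S_r$. The parameterization above average asks whether some linear ordering satisfies at least $k$ more constraints than a random ordering does in expectation. We prove that, for all $r$ and $\Pi$, this problem has a kernel with $O(k)$ variables and $O(k^2)$ constraints, and that it can be solved in time $2^{O(k)}$ plus a polynomial. For $r\ge4$, the previous bounds were $O(k^2)$ variables and time $2^{O(k^2\log k)}$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, no exponent smaller than $2$ bounds the number of constraints for all arities.
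\end{abstract}

\section{Introduction}\label{sec:intro}

When every instance of a maximization problem has a solution of large value, the informative parameter is the excess over this guaranteed value. Such parameterizations were introduced by Mahajan and Raman \cite{MR} and studied systematically by Mahajan, Raman and Sikdar \cite{MRS}. For constraint satisfaction problems (CSPs), the natural guarantee is the expected value of a random solution, and one speaks of parameterization \emph{above average} (AA). For Boolean CSPs of bounded arity, Alon et al.\ \cite{AGKSY} obtained a reduction to $O(k^2)$ variables. This was later improved to $O(k)$ variables \cite{CFG,KW}, which also gives running time $2^{O(k)}$.

In a \emph{Permutation-CSP}, a solution is a linear ordering of the variables, and a constraint restricts the relative order of $r$ of them. The best-known examples are {\sc Acyclic Subdigraph} and {\sc Betweenness}, whose parameterizations above average were shown to have quadratic kernels in \cite{GKSY} and \cite{GKMY}. Gutin, van Iersel, Mnich and Yeo \cite{GIMY} proved that each Permutation-CSP of arity three has a kernel with $O(k^2)$ variables, and they conjectured fixed-parameter tractability for all arities. Two later papers went further. Kim and Williams \cite{KW} obtained bikernels with $O(k)$ variables and algorithms of running time $2^{O(k)}$ for arities two and three. Makarychev, Makarychev and Zhou \cite{MMZ} proved the conjecture. For the problem in which all predicates of arity at most $r$ are allowed, they gave a kernel with $O(k^2)$ variables, and hence running time $2^{O(k^2\log k)}$. To our knowledge, these are the best bounds to date for $r\ge4$.

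In this paper, we prove that every Permutation-CSP of every arity, parameterized above average, has a kernel with $O(k)$ variables and $O(k^2)$ constraints (Theorem~\ref{thm:kernel}). The kernel is an instance of the original problem, with the same predicate, and its parameter is $O(k)$. We also prove that all these problems can be solved in time $2^{O(k)}+|I|^{O(1)}$ and polynomial space (Theorem~\ref{thm:alg}). Finally, we show that the exponent $2$ in the size of the kernel is the best that holds for all arities, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ (Theorem~\ref{thm:lower}).

The hardest of these results is the running time. For $r\le3$ it follows from a linear kernel by dynamic programming over subsets. For $r\ge4$ we know of no $2^{O(n)}$-time algorithm for instances with $n$ variables (see Kim and Gon\c{c}alves \cite{KG}), so the kernel gives only $2^{O(k\log k)}$. We therefore prove a stronger lower bound on the optimum. Join two variables by an edge if exchanging them, when they are consecutive, can change the number of satisfied constraints. We show that the optimum exceeds the average by
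\[
\Omega\Big(\sum_{v}\log(1+\deg(v))\Big)
\]
(Theorem~\ref{thm:degree}). The value of an ordering depends only on the acyclic orientation that it induces on this graph, and in a ``no''-instance the bound leaves only $2^{O(k)}$ such orientations.

Our starting point is the idea of distributing the variables into a constant number of buckets, which was used in \cite{GKMY,GIMY,KW} and, for arbitrary arity, by Guruswami and Zhou \cite{GZ}. We fill the buckets by a greedy rule with added noise, and then we subdivide them again and again. Each round gains a constant for every variable that still matters. The main task is to show that, with constant probability, a variable of degree $D$ still matters after $\Omega(\log D)$ rounds, whatever the greedy choices were.

The paper proceeds as follows. Section~\ref{sec:basics} recalls notions from parameterized complexity. Section~\ref{sec:csp} defines the problems and treats coarse orderings, and Section~\ref{sec:tools} collects probabilistic tools. We construct the kernels in Section~\ref{sec:kernel} and the algorithm in Section~\ref{sec:alg}. Lower bounds are in Section~\ref{sec:lower}, and open problems are in Section~\ref{sec:further}.

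\section{Basics on Parameterized Algorithmics}\label{sec:basics}

An instance of a \emph{parameterized problem} is a pair $(I,k)$, where $I$ is a string and the \emph{parameter} $k$ is a nonnegative integer. The problem is \emph{fixed-parameter tractable} if it can be decided in time $g(k)|I|^{O(1)}$ for a computable function $g$.

Following \cite{AGKSY}, a \emph{bikernelization} is a polynomial-time algorithm that transforms $(I,k)$ into an equivalent instance $(I',k')$ of some parameterized problem, with $|I'|$ and $k'$ bounded by functions of $k$. Its output is a \emph{bikernel}. The output is a \emph{kernel} if it is an instance of the problem we started with.

The arity $r\ge2$ is fixed throughout. All constants, including those in asymptotic notation, may depend on $r$. We write $[n]=\{1,\dots,n\}$, and $\log$ denotes the binary logarithm.

\section{Permutation CSPs Parameterized Above Average}\label{sec:csp}

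An \emph{ordering} of a set $V$ of variables is a bijection $\alpha:V\to[|V|]$. A \emph{constraint} is a tuple $(v_1,\dots,v_r)$ of distinct variables. Given $\Pi\subseteq\mathcal S_r$, we say that $\alpha$ \emph{satisfies} this constraint if $\alpha(v_{\pi(1)})<\dots<\alpha(v_{\pi(r)})$ for some $\pi\in\Pi$. We study the following problem from \cite{GIMY}.

\medskip
\noindent\begin{tabular}{lp{0.8\textwidth}}
\multicolumn{2}{l}{{\sc $\Pi$-Above Average ($\Pi$-AA)}}\\
\textit{Input:} & Variables $V$, a multiset $\mathcal C$ of constraints on $V$, and an integer $k\ge0$.\\
\textit{Parameter:} & $k$.\\
\textit{Question:} & Does some ordering of $V$ satisfy at least $\frac{|\Pi|}{r!}|\mathcal C|+k$ constraints?
\end{tabular}
\medskip

\noindent When $\Pi$ contains only the identity, the problem is {\sc Linear Ordering-AA} of arity $r$.

A real function $f$ on the orderings of $V$ is \emph{$r$-local} if it is a sum of \emph{terms}, each depending only on the order induced on a set of at most $r$ variables, called its \emph{scope}. It is \emph{integral} if the terms are integer-valued. Let $\avg(f)$ be the mean of $f$ over all orderings, and let $\dev(f)=\max f-\avg(f)$. The \emph{objective function} of an instance counts the satisfied constraints. It is integral and $r$-local, and $\Pi$-AA asks whether its deviation $\dev(f)$ is at least $k$.

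For distinct $u,v\in V$, the \emph{jump} $\partial_{uv}f$ is the function on the orderings of $V\setminus\{u\}$ given by
\[
\partial_{uv}f(\alpha)=f(\alpha\text{ with $u$ inserted just before $v$})-f(\alpha\text{ with $u$ inserted just after $v$}).
\]
Only terms whose scope contains both $u$ and $v$ contribute, so a jump of an $r$-local function is $(r-1)$-local. Let $G(f)$ be the graph on $V$ in which $uv$ is an edge if $\partial_{uv}f\ne0$. This condition is symmetric in $u$ and $v$. A variable is \emph{essential} if it is not isolated in $G(f)$, that is, if $f$ depends on its position. Let $\ess(f)$ be the number of essential variables.

Put $q=r+3$. We call a map $\psi:V\to[q]$ a \emph{coarse ordering}, and $\psi(v)$ the \emph{digit} of $v$. Let $\psi*\alpha$ be the ordering that sorts $V$ by digits and breaks ties according to $\alpha$. Define
\[
f^\psi(\alpha)=f(\psi*\alpha),\qquad P_f(\psi)=\avg(f^\psi).
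\]
A function on $[q]^V$ has \emph{degree at most $t$} if it is a sum of functions of at most $t$ digits each. For $r$-local $f$, the following facts are immediate from the definitions.
\begin{itemize}
\item[(F1)] The function $f^\psi$ is $r$-local, it is integral if $f$ is, and $\max f^\psi\le\max f$.
\item[(F2)] The function $P_f$ has degree at most $r$, and its mean over $[q]^V$ is $\avg(f)$. If $f$ is integral, then the contribution of each term to $P_f(\psi)$ is a multiple of $1/r!$.
\item[(F3)] If $\psi(u)=\psi(v)$, then $\partial_{uv}(f^\psi)=(\partial_{uv}f)^\psi$, where on the right $\psi$ is restricted to $V\setminus\{u\}$. Otherwise $\partial_{uv}(f^\psi)=0$.
\end{itemize}

The next lemma shows that no information is lost in passing from $f$ to $P_f$.

\begin{lemma}\label{lem:coarse}
Let $f$ be $r$-local.
\begin{itemize}
\item[(a)] If $f\ne0$ and $u\ne v$, then $P_f(\psi)\ne0$ for some $\psi$ with $\psi(u)\ne\psi(v)$.
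\item[(b)] If $v$ is essential, then $P_f$ depends on the digit of $v$.
\item[(c)] Given the terms of an integral $f$, we can compute $G(f)$ in polynomial time.
\end{itemize}
\end{lemma}
\begin{proof}
For $T\subseteq V$, let $f_T(\alpha)$ be the mean of $f$ over the orderings that end with the variables of $T$, in the order induced by $\alpha$. Thus $f_V=f$. For each $B\subseteq V$ we have
\begin{equation}\label{eq:mobius}
f=\sum_{\substack{S\subseteq V\setminus B\\ |S|\le r}}\ \sum_{T\subseteq S}(-1)^{|S\setminus T|}f_{B\cup T}.
\end{equation}
Indeed, without the restriction on $|S|$ this is M\"obius inversion. If $g$ is a term with scope $A$, then $g_{B\cup T}$ depends on $T$ only through $T\cap A$. So the inner sum vanishes for $g$ unless $S\subseteq A$.

If $|T|\le r+2$, then $f_T(\alpha)=P_f(\psi)$ for any $\psi$ that equals $1$ outside $T$ and gives the variables of $T$ digits in $\{2,\dots,q\}$ that strictly increase along $\alpha$. Taking $B=\{u,v\}$ in (\ref{eq:mobius}) gives (a).

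If $P_f$ does not depend on the digit of $v$, then changing this digit to $1$ shows that $f_{\{v\}\cup T}=f_T$ whenever $v\notin T$ and $|T|\le r$. By (\ref{eq:mobius}) with $B=\{v\}$, the function $f$ does not depend on the position of $v$. This gives (b).

Finally, by (\ref{eq:mobius}) with $B=\emptyset$, an $r$-local function $h$ is zero if and only if $h_T=0$ for all $|T|\le r$. This can be tested in polynomial time, since $h_T$ can be evaluated term by term. Applying the test to each $\partial_{uv}f$ gives (c).
\end{proof}

\section{Probabilistic Tools}\label{sec:tools}

Put $\beta=1/(2q)$. A random coarse ordering $\psi$ is \emph{noisy} if there is an enumeration $v_1,\dots,v_n$ of $V$ such that
\[
\Prob\big(\psi(v_i)=a\mid\psi(v_1),\dots,\psi(v_{i-1})\big)\ge\beta\qquad\text{for all $i\in[n]$ and $a\in[q]$.}
\]
These are the semi-random sources of Santha and Vazirani \cite{SV}, over the alphabet $[q]$. The usual induction for the Schwartz--Zippel lemma \cite{Sch} applies to them.

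\begin{lemma}\label{lem:SZ}
If $Q\ne0$ has degree at most $t$ and $\psi$ is noisy, then $\Prob(Q(\psi)\ne0)\ge\beta^t$.
\end{lemma}
\begin{proof}
We use induction on $t$. The claim is clear if $Q$ is constant. Otherwise, let $v$ be the last variable of the enumeration on whose digit $Q$ depends. For some $a\in[q]$, the difference $Q|_{\psi(v)=a}-Q|_{\psi(v)=1}$ is a nonzero function of the earlier digits, of degree at most $t-1$. With probability at least $\beta^{t-1}$ its value is nonzero. In that case one of the choices $a$ and $1$ for $\psi(v)$ makes $Q$ nonzero, and this choice has conditional probability at least $\beta$.
\end{proof}

We also use the Efron--Stein decomposition \cite[Section 8.3]{OD}. Let $f$ be a bounded function of independent random variables $x_v$, $v\in V$. Write $x_T=(x_v)_{v\in T}$ and
\[
f^{=S}=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,\E[f\mid x_T].
\]
The functions $f^{=S}$ are pairwise orthogonal, and $\E[f\mid x_T]=\sum_{S\subseteq T}f^{=S}$. The function $f$ depends on $x_v$ if and only if $f^{=S}\ne0$ for some $S\ni v$. If $f$ is a sum of functions of at most $r$ coordinates each, then $f^{=S}=0$ for $|S|>r$.

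Let $\Var(f)$ denote the variance of $f$ on a uniformly random ordering.

\begin{lemma}[Makarychev et al.\ \cite{MMZ}]\label{lem:MMZ}
There is a constant $b$ such that the objective function $f$ of every instance of $\Pi$-AA satisfies $\Var(f)\le4b\cdot\dev(f)^2$.
\end{lemma}

More precisely, it is proved in \cite{MMZ} that $\E[(f-\avg(f))^4]\le b\,\Var(f)^2$, and the stated form then follows from the fourth moment lemma of \cite{AGKSY}. We need Lemma~\ref{lem:MMZ} only to bound the number of constraints in the kernel.

\begin{lemma}[Sunflower Lemma \cite{ER}]\label{lem:sunflower}
Among more than $s!\,(p-1)^s$ distinct sets of size $s$, there are $p$ sets whose pairwise intersections all equal one set $K$, called the core.
\end{lemma}

\section{Kernels for $\Pi$-AA Problems}\label{sec:kernel}

The following procedure is used both here and in Section~\ref{sec:alg}. It takes an integral $r$-local function $f$ and a linear order $\prec$ on $V$, and it returns a random coarse ordering $\psi$. We call it a \emph{round}.
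\begin{enumerate}
\item Declare each variable \emph{early} or \emph{late}, independently and with equal probability. Enumerate first the early variables and then the late ones, each group according to $\prec$.
\item Choose the digits in this order. When $v$ is reached, let $P_v(a)$ be the expectation of $P_f$ when the preceding variables have their chosen digits, $v$ has digit $a$, and all other digits are independent and uniform. With probability $1/2$, choose $\psi(v)$ uniformly. Otherwise, let $\psi(v)$ be the least $a$ that maximizes $P_v(a)$.
\end{enumerate}
Conditioned on the enumeration, $\psi$ is noisy. Put $c_1=1/(4^r\,r!\,q^{2r})$.

\begin{lemma}\label{lem:round}
The output $\psi$ of a round satisfies $\E[\avg(f^\psi)]\ge\avg(f)+c_1\,\ess(f)$.
\end{lemma}
\begin{proof}
Consider the expectation of $P_f$ when the digits not yet chosen are independent and uniform. It starts at $\avg(f)$ and ends at $\avg(f^\psi)$. When $v$ is treated, its expected increase is
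\[
\frac12\Big(\max_aP_v(a)-\frac1q\sum_aP_v(a)\Big)\ge\frac1{2q}\Big(\max_aP_v(a)-\min_aP_v(a)\Big).
\]
By (F2), each $P_v(a)$ is a multiple of $1/(r!\,q^r)$. So the expected increase is always nonnegative, and it is at least $1/(2\,r!\,q^{r+1})$ if $P_v$ is not constant.

Let $v$ be essential, and decompose $P_f$ with respect to independent uniform digits. By Lemma~\ref{lem:coarse}(b), we have $P_f^{=S}\ne0$ for some $S\ni v$ with $|S|\le r$. With probability at least $2^{-r}$, the variable $v$ is late and the rest of $S$ is early. Fix such an enumeration, and let $T$ consist of $v$ and the variables preceding it. Since $S\subseteq T$, the conditional expectation of $P_f$ given the digits of $T$ depends on the digit of $v$. Hence, for some $a$, the difference $P_v(a)-P_v(1)$ is a nonzero function of the preceding digits, of degree at most $r-1$. By Lemma~\ref{lem:SZ}, $P_v$ is nonconstant with probability at least $\beta^{r-1}$. So $v$ contributes at least $2^{-r}\beta^{r-1}/(2\,r!\,q^{r+1})=c_1$.
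\end{proof}

Since $\avg(f^\psi)\le\max f$ for every $\psi$, we obtain the following.

\begin{theorem}\label{thm:linear}
Every integral $r$-local function $f$ has at most $4^r\,r!\,(r+3)^{2r}\cdot\dev(f)$ essential variables.
\end{theorem}

With a different constant, Theorem~\ref{thm:linear} could also be deduced from Lemma~\ref{lem:coarse}(b) and the Boolean results of \cite{CFG,KW}, by writing digits in binary. We will need the noisy round in Section~\ref{sec:alg}. The constant must be at least $r\cdot r!$, as is shown by a single constraint that forbids one of the $r!$ orders.

Theorem~\ref{thm:linear} does not yet give a kernel. Inessential variables may occur in constraints, and deleting them from a constraint changes its predicate. The next lemma replaces them by $r$ new variables and also bounds the number of constraints. It realizes, with constraints of type $\Pi$ only, the Efron--Stein components on which the analysis in \cite{MMZ} is based.

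\begin{lemma}\label{lem:rebuild}
There is a constant $c_2>0$ with the following property. Given $(V,\mathcal C)$ with objective function $f$, we can construct in polynomial time a pair $(V',\mathcal C')$, for the same $\Pi$, whose objective function $f'$ satisfies $\dev(f')=r!\,\dev(f)$, and such that
\[
|V'|\le\ess(f)+r,\qquad|\mathcal C'|\le c_2\Var(f).
\]
\end{lemma}
\begin{proof}
Let $Z$ be a set of $r$ new variables. For $T\subseteq V$ and a constraint $C\in\mathcal C$, replace the entries of $C$ outside $T$ by distinct members of $Z$ in all possible ways. Let $g_{C,T}$ be the average of the indicator functions of the resulting constraints. For $S\subseteq V$, put
\[
h_S=\sum_{C\in\mathcal C}\ \sum_{T\subseteq S}(-1)^{|S\setminus T|}g_{C,T}.
\]
This function depends only on the order of $S\cup Z$, and it is invariant under permutations of $Z$. In particular, $h_\emptyset$ is constant. By M\"obius inversion, $\sum_Sh_S=\sum_Cg_{C,V}=f$ on the orderings of $V\cup Z$. The contribution of $C$ to $h_S$ vanishes unless all variables of $S$ occur in $C$. So there are at most $2^r|\mathcal C|$ nonzero functions $h_S$, all with $|S|\le r$, and we can tabulate them in polynomial time.

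Generate a random ordering by giving the variables independent uniform positions $x_v\in[0,1]$. Replacing variables outside $T$ by distinct members of $Z$ does not change the conditional probability, given $x_T$, that a constraint is satisfied. Therefore
\begin{equation}\label{eq:ES}
\E[h_S\mid x_S]=f^{=S}.
\end{equation}

We claim that the linear map $h\mapsto\E[h\mid x_S]$ is injective on the $Z$-invariant functions of the order of $S\cup Z$. Fix an order of $S$, and let $y_0,\dots,y_{|S|}$ be the lengths of the intervals into which $x_S$ cuts $[0,1]$. The value of $h$ is determined by the numbers $j=(j_0,\dots,j_{|S|})$ of members of $Z$ in these intervals, and
\[
\E[h\mid x_S]=\sum_j\binom{r}{j_0,\dots,j_{|S|}}\,h(j)\prod_iy_i^{j_i}.
\]
A homogeneous polynomial that vanishes on the simplex is zero, which proves the claim.

For $|S|\le r$, only finitely many spaces occur up to renaming, and each has finite dimension. So the claim and (\ref{eq:ES}) give $\|h_S\|_\infty^2=O(\E[(f^{=S})^2])$. This has two consequences. First, $h_S=0$ if $S$ contains an inessential variable. Second, since $r!\,h_S$ is integer-valued,
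\begin{equation}\label{eq:total}
\sum_{S\ne\emptyset}\|r!\,h_S\|_\infty\le\sum_{S\ne\emptyset}\|r!\,h_S\|_\infty^2=O(\Var(f)).
\end{equation}

The function $r!\,h_S$ belongs to the lattice of integer combinations of indicator functions of constraints on $S\cup Z$. Up to renaming, this lattice depends only on $|S|$ and $\Pi$. Fix a basis of it, and fix a representation of each basis element by constraints. Expanding $r!\,h_S$ in this basis, we write it as an integer combination of constraints whose coefficients have total absolute value $O(\|r!\,h_S\|_\infty)$.

The indicator functions of all $r!$ rearrangements of a constraint add up to the constant $|\Pi|$. Thus, at the cost of an additive constant, we may replace a constraint with coefficient $-a<0$ by $a$ copies of each of its other $r!-1$ rearrangements. Let $\mathcal C'$ be the union of the resulting multisets over all $S\ne\emptyset$ with $h_S\ne0$. Let $V'$ be the union of these sets $S$ and $Z$. Then $f'-r!\,f$ is constant, and (\ref{eq:total}) bounds $|\mathcal C'|$. As $\Var(f)\le|\mathcal C|^2$, the construction takes polynomial time.
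\end{proof}

We can now prove our main result on kernels.

\begin{theorem}\label{thm:kernel}
For every $r\ge2$ and every $\Pi\subseteq\mathcal S_r$, the problem $\Pi$-AA has a kernel with $O(k)$ variables, $O(k^2)$ constraints and parameter at most $r!\,k$.
\end{theorem}
\begin{proof}
Given $(V,\mathcal C,k)$, construct $(V',\mathcal C')$ by Lemma~\ref{lem:rebuild}. If $k=0$, or $|V'|\ge k/c_1+r$, or $|\mathcal C'|\ge4bc_2k^2$, then $\dev(f)\ge k$ by Theorem~\ref{thm:linear} and Lemma~\ref{lem:MMZ}. In this case we return the empty instance with parameter $0$. Otherwise we return $(V',\mathcal C',r!\,k)$, which is equivalent to the input.
\end{proof}

\section{A Single-Exponential Algorithm for $\Pi$-AA Problems}\label{sec:alg}

We now apply rounds repeatedly, passing from $f$ to $f^\psi$ each time. By (F3), an edge $uv$ of $G(f)$ can disappear for two reasons: $u$ and $v$ may receive different digits, or the jump $\partial_{uv}f$ may be reduced to the zero function. We deal with the second danger first. Lemma~\ref{lem:SZ} controls it for one round, but we need a bound that does not deteriorate with the number of rounds.

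To this end, we measure a function by its iterated jumps, in the spirit of the filtration of Varchenko and Gelfand \cite{VG}. A \emph{chain} of length $d$ is a sequence $\sigma=(u_1v_1,\dots,u_dv_d)$ of ordered pairs of distinct variables in which no $u_i$ occurs in a later pair. Put $\partial_\sigma h=\partial_{u_dv_d}\cdots\partial_{u_1v_1}h$. The pairs of $\sigma$ are the edges of a forest. Let $\vars(\sigma)$ be the set of variables occurring in $\sigma$, and let $\pairs(\sigma)$ be the set of unordered pairs of distinct variables lying in the same tree. We say that $\psi$ \emph{splits} $\sigma$ if it gives different digits to the two variables of some member of $\pairs(\sigma)$. By (F3),
\begin{equation}\label{eq:chain}
\partial_\sigma(h^\psi)=\begin{cases}0&\text{if $\psi$ splits $\sigma$,}\\(\partial_\sigma h)^\psi&\text{otherwise.}\end{cases}
\end{equation}

Let $h\ne0$ be $r$-local. Its \emph{depth} $d$ is the largest length of a chain $\sigma$ with $\partial_\sigma h\ne0$, and the chains that attain it are its \emph{witnesses}. Since $1$-local functions are constant, $d\le r-1$. Hence a witness $\sigma$ has $|\vars(\sigma)|\le2r$ and $|\pairs(\sigma)|\le r^2$. Moreover, $\partial_\sigma h$ is a nonzero constant, because all its jumps vanish.

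If $d\ge1$, let $\eta\ge1$ be the least size of a set of pairs that meets $\pairs(\sigma)$ for every witness $\sigma$, and call $(d,\eta)$ the \emph{type} of $h$. Nonzero constants have type $(0,0)$. We compare types lexicographically.

\begin{lemma}\label{lem:type}
There are numbers $\rho(1),\rho(2),\ldots\ge0$ with finite sum, depending only on $r$, such that the following holds. Let $h$ be $r$-local of type $(d,\eta)$ with $d\ge1$, and let $\psi$ be noisy. Then:
\begin{itemize}
\item[(a)] $h^\psi$ is zero or has type at most $(d,\eta)$;
\item[(b)] with probability at least $\beta^{r+2}$, $h^\psi$ is nonzero and has type less than $(d,\eta)$;
\item[(c)] $\Prob(h^\psi=0)\le\rho(\eta)$.
\end{itemize}
\end{lemma}
\begin{proof}
By (\ref{eq:chain}), the depth does not increase, and the chains $\sigma$ of length $d$ with $\partial_\sigma(h^\psi)\ne0$ are exactly the witnesses of $h$ that are not split. This proves (a).

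For (b), take a set of $\eta$ pairs meeting all witnesses, and let $uv$ be one of them. By Lemma~\ref{lem:coarse}(a), the function $P_h(\psi)\cdot\mathbf 1[\psi(u)\ne\psi(v)]$ is not identically zero. It has degree at most $r+2$, so by Lemma~\ref{lem:SZ} its value is nonzero with probability at least $\beta^{r+2}$. In that event $h^\psi\ne0$, and the other $\eta-1$ pairs meet all witnesses that are not split. So the type decreases.

For (c), take a maximal family of witnesses whose sets $\pairs(\sigma)$ are pairwise disjoint. The union of these sets meets all witnesses, so the family has at least $\eta/r^2$ members. A set of at most $2r$ variables contains fewer than $2r^2$ pairs, so at most $2r^2$ members have the same set $\vars(\sigma)$. Thus $\Omega(\eta)$ members have distinct sets $\vars(\sigma)$ of one size. By Lemma~\ref{lem:sunflower}, there is a number $p=p(\eta)=\Omega(\eta^{1/(2r)})$ such that $p$ of these sets form a sunflower. We show that (c) holds with
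\[
\rho(\eta)=q^{2r}\big(1-\beta^{2r}\big)^{p-2r^2},
\]
which is summable over $\eta$. We may assume that $p>2r^2$, as otherwise $\rho(\eta)\ge1$.

Let $K$ be the core of the sunflower. Discard the members for which $\pairs(\sigma)$ contains a pair inside $K$; by disjointness, there are at most $2r^2$ of them. Each tree of a remaining member $\sigma$ has at most one variable in $K$. So, for every map $\chi:K\to[q]$, we can choose \emph{target} digits on the petal $\vars(\sigma)\setminus K$ which, together with $\chi$, do not split $\sigma$.

Fix $\chi$. The petals are disjoint, and each of their variables receives its target digit with conditional probability at least $\beta$, given the earlier digits. Hence the indicators of these events stochastically dominate independent Bernoulli variables of mean $\beta$. It follows that, with probability at least $1-(1-\beta^{2r})^{p-2r^2}$, some petal receives all its target digits. If $h^\psi=0$, then all witnesses are split, so no petal receives all its targets for $\chi=\psi|_K$. A union bound over the at most $q^{2r}$ maps $\chi$ completes the proof.
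\end{proof}

\begin{lemma}\label{lem:survive}
There is a constant $\gamma>0$ with the following property. Let $h_0\ne0$ be $r$-local, and let $h_i=h_{i-1}^{\psi_i}$ for $i\in[\ell]$, where each $\psi_i$ is noisy conditioned on any values of $\psi_1,\dots,\psi_{i-1}$. Then $\Prob(h_\ell\ne0)\ge\gamma$.
\end{lemma}
\begin{proof}
Put $a=\beta^{r+2}$. Define $W(0)=0$, and for $h$ of type $(d,\eta)$ define
\[
W(h)=\prod_{\substack{d',\eta'\ge1\\(d',\eta')\le(d,\eta)}}\Big(1+\frac{\rho(\eta')}a\Big)^{-1}.
\]
For $h\ne0$ we have $\gamma\le W(h)\le1$, where $\gamma=\prod_{\eta\ge1}(1+\rho(\eta)/a)^{-(r-1)}$. This is positive because $\sum\rho(\eta)$ is finite.

Suppose that $h$ has type $(d,\eta)$ with $d\ge1$. On nonzero functions of smaller type, $W$ is at least $(1+\rho(\eta)/a)W(h)$. So for noisy $\psi$, Lemma~\ref{lem:type} gives
\[
\E[W(h^\psi)]-W(h)\ge a\cdot\frac{\rho(\eta)}aW(h)-\rho(\eta)W(h)=0.
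\]
If $h$ is constant, then $h^\psi=h$. Thus $\E[W(h_i)]$ is nondecreasing in $i$, and $\Prob(h_\ell\ne0)\ge\E[W(h_\ell)]\ge W(h_0)\ge\gamma$.
\end{proof}

Now let $f$ be integral and $r$-local, and fix a linear order $\prec$ on $V$. Put $f_0=f$ and $f_i=f_{i-1}^{\psi_i}$, where $\psi_i$ is the output of a round applied to $f_{i-1}$ and $\prec$. Let $\deg^+(v)$ be the number of neighbors $u$ of $v$ in $G(f)$ with $v\prec u$.

\begin{lemma}\label{lem:follow}
If $\deg^+(v)\ge(4q)^\ell$, then $v$ is essential for $f_\ell$ with probability at least $\gamma^2/2$.
\end{lemma}
\begin{proof}
Let $U$ be a set of exactly $(4q)^\ell$ neighbors $u$ of $v$ with $v\prec u$. In any round in which $u\in U$ is late, its digit is chosen after that of $v$, from a distribution $\mu$ that gives every digit probability at least $\beta$. We implement this choice as follows. For each $u\in U$ and each round, toss an independent coin with probability $\beta$ of heads. If $u$ is late and its coin shows heads, give $u$ the digit of $v$. If $u$ is late and its coin shows tails, use the distribution $(\mu-\beta\delta)/(1-\beta)$, where $\delta$ is the point mass at the digit of $v$. This does not change the distribution of the process.

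Let $A_u$ be the event that, in each of the first $\ell$ rounds, $u$ is late and its coin shows heads. These events are independent, and each has probability $(\beta/2)^\ell=1/|U|$. Let $B_u$ be the event that $A_u$ holds and $\partial_{uv}f_\ell\ne0$.

Condition on $A_u$ and on the enumerations in all $\ell$ rounds. The coins of the other variables are independent of this information. So each variable other than $u$ still receives every digit with conditional probability at least $\beta$, given all digits chosen before it. Hence the restrictions of $\psi_1,\dots,\psi_\ell$ to $V\setminus\{u\}$ satisfy the hypothesis of Lemma~\ref{lem:survive}. Also $\psi_i(u)=\psi_i(v)$ for all $i\le\ell$, so (F3) gives
\[
\partial_{uv}f_\ell=\big(\cdots(\partial_{uv}f)^{\psi_1}\cdots\big)^{\psi_\ell}.
\]
Since $\partial_{uv}f\ne0$, Lemma~\ref{lem:survive} yields $\Prob(B_u\mid A_u)\ge\gamma$.

Let $X$ count the events $B_u$ that occur, and let $Y$ count the events $A_u$ that occur. Then $\E[X]\ge\gamma$. As $X\le Y$ and $Y$ is binomial with mean $1$, we have $\E[X^2]\le2$. By the Cauchy--Schwarz inequality, $\Prob(X>0)\ge\gamma^2/2$. If $X>0$, then $v$ is essential for $f_\ell$.
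\end{proof}

\begin{theorem}\label{thm:degree}
There is a constant $c_3>0$ such that every integral $r$-local function $f$ satisfies
\[
\dev(f)\ge c_3\sum_{v\in V}\log(1+\deg(v)),
\]
where degrees are taken in $G(f)$.
\end{theorem}
\begin{proof}
Let $n=|V|$. By (F1) and Lemma~\ref{lem:round},
\[
\max f\ge\E[\avg(f_n)]\ge\avg(f)+c_1\sum_{\ell=0}^{n-1}\E[\ess(f_\ell)].
\]
At least $\log(1+\deg^+(v))/\log(4q)$ integers $\ell\ge0$ satisfy $(4q)^\ell\le\deg^+(v)$, and all of them are less than $n$. So by Lemma~\ref{lem:follow},
\[
\dev(f)\ge\frac{c_1\gamma^2}{2\log(4q)}\sum_{v\in V}\log(1+\deg^+(v)).
\]
This holds for every order $\prec$. If $\prec$ is uniformly random, then $1+\deg^+(v)$ is uniform on $[D]$, where $D=1+\deg(v)$. The expectation of its logarithm is $\frac1D\log D!\ge\frac12\log D$. Hence we may take $c_3=c_1\gamma^2/(4\log(4q))$.
\end{proof}

The proof is constructive. Choosing $\prec$ at random, performing $n$ rounds and breaking the remaining ties at random takes polynomial time, and it achieves the bound in expectation. Note also that Theorems~\ref{thm:linear} and~\ref{thm:degree} apply to instances with integer weights and with any mixture of predicates of arity at most $r$.

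\begin{theorem}\label{thm:alg}
For every $r\ge2$ and every $\Pi\subseteq\mathcal S_r$, the problem $\Pi$-AA can be solved deterministically in time $2^{O(k)}+|I|^{O(1)}$ and polynomial space.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:kernel}, we may assume that the instance has size polynomial in $k$. Let $f$ be its objective function, and compute $G=G(f)$ by Lemma~\ref{lem:coarse}(c). If $\prod_v(1+\deg(v))\ge2^{\lceil1/c_3\rceil k}$, then the answer is ``yes'' by Theorem~\ref{thm:degree}. So assume that this product is $2^{O(k)}$.

Every ordering induces an acyclic orientation of $G$. If two orderings induce the same orientation, then we can transform one into the other by exchanging consecutive variables on whose order they disagree. Such pairs are not edges of $G$, so the two orderings have the same value. Hence it suffices to evaluate $f$ on one topological ordering of each acyclic orientation.

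It is well known that an acyclic orientation is determined by its out-degrees. Indeed, the arcs on which two orientations with equal out-degrees differ form a union of directed cycles. So $G$ has at most $\prod_v(1+\deg(v))=2^{O(k)}$ acyclic orientations. To list them, orient the edges one at a time, and backtrack whenever a directed cycle appears. Every acyclic partial orientation extends to a complete one, so this takes polynomial time per orientation and polynomial space.
\end{proof}

\section{Lower Bounds for Linear Ordering-AA}\label{sec:lower}

The kernel of Theorem~\ref{thm:kernel} can be written with $O(k^2\log k)$ bits. We show that the exponent $2$ cannot be lowered for all arities at once. We use the counting argument of Fortnow and Santhanam \cite{FS}, in the co-nondeterministic form due to Dell and van Melkebeek \cite{DM}, and we include its short proof. An instance of {\sc Max Cut} of \emph{order} $s$ is a graph on $[s]$ with an integer $\kappa\in[s^2]$. It is a ``yes''-instance if some cut has at least $\kappa$ edges.

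\begin{lemma}[\cite{DM,FS}]\label{lem:FS}
Let $L$ be a language and let $t=t(s)$ be a polynomial. Suppose that a polynomial-time algorithm takes $t$ instances of {\sc Max Cut} of order $s$ and a vector $\tau\in\{-1,1\}^t$, and that for large $s$ it returns a string of fewer than $t$ bits such that:
\begin{itemize}
\item[(i)] if some input is a ``yes''-instance, then the output is in $L$ for every $\tau$;
\item[(ii)] otherwise, the output is outside $L$ for some $\tau$.
\end{itemize}
Then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
\end{lemma}
\begin{proof}
Let $A$ be a nonempty set of ``no''-instances of order $s$, and choose $\tau$ as in (ii) for each tuple in $A^t$. Some string outside $L$ is the output for at least $(|A|/2)^t$ tuples. These tuples together contain at least half of the members of $A$. Starting with all ``no''-instances, remove such members and repeat. We obtain $O(s^2)$ strings outside $L$, which serve as advice. By (i), an instance is a ``no''-instance if and only if it occurs in a tuple that is mapped, with some $\tau$, to one of these strings. So the complement of {\sc Max Cut} is in $\mathsf{NP/poly}$.
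\end{proof}

\begin{theorem}\label{thm:lower}
Let $r\ge9$ and $0<\varepsilon<1$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, {\sc Linear Ordering-AA} of arity $r$ has no bikernel with $O(k^{2-2/(r-4)-\varepsilon})$ bits.
\end{theorem}
\begin{proof}
Put $j=r-5\ge4$, $N=s^D$ and $t=N^j$, where $D$ is an even constant with $D\varepsilon>2$. Consider instances $(G_i,\kappa_i)$ of {\sc Max Cut} of order $s$ and signs $\tau_i$, indexed by $i=(i_1,\dots,i_j)\in[N]^j$. For $x\in\{0,1\}^s$, let $F_i(x)$ be $s^2-\kappa_i$ plus the number of edges of $G_i$ cut by $x$. Then $0\le F_i\le2s^2$, and $\max F_i\ge s^2$ if and only if $(G_i,\kappa_i)$ is a ``yes''-instance.

Introduce further bits $y_{l,e}$ for $l\in[j]$ and $e\in[N]$, and a sign $\xi\in\{-1,1\}$. Put $n_l=\sum_ey_{l,e}$ and $M=16js^2N^{(j-3)/2}$, and define
\[
R(x,y)=\sum_{i\in[N]^j}\tau_iF_i(x)\prod_{l=1}^jy_{l,i_l},\qquad H=\xi R(x,y)-M\sum_{l=1}^j(n_l-1)^2.
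\]
If all $n_l$ equal $1$, then $y$ selects one index $i$, and $H=\xi\tau_iF_i(x)$. So if some input is a ``yes''-instance, then $\max H\ge s^2$ for every $\tau$.

Suppose now that all inputs are ``no''-instances, and choose $\tau$ uniformly at random. Fix $(x,y)$ with $a=\max_ln_l\ge2$. Then $R(x,y)$ is a sum of at most $a^j$ independent terms of mean zero, each bounded by $2s^2$ in absolute value. By Hoeffding's inequality, except with probability $2e^{-2(j+1)N}$, we have
\[
|R(x,y)|\le4s^2a^{j/2}\sqrt{(j+1)N}\le Ma^2/4\le M(a-1)^2.
\]
Here we used $a^{j/2}\le a^2N^{j/2-2}$. There are at most $2^{(j+1)N}$ pairs $(x,y)$, so some $\tau$ satisfies all these inequalities. For this $\tau$ we have $H\le0$ whenever some $n_l\ge2$. If some $n_l=0$, then $R=0$ and again $H\le0$. If all $n_l$ equal $1$, then $H\le F_i(x)<s^2$. Hence $\max H<s^2$.

Next we turn $H$ into a function on orderings. Take one variable for each bit, and three more variables $z,z',z''$. A bit equals $1$ if its variable precedes $z$, and $\xi=1$ if $z'$ precedes $z''$. Every choice of $(x,y,\xi)$ arises from some ordering. Each $F_i$ is a sum of functions of at most two bits, so $H$ is integral and $(j+5)$-local. In a random ordering, $\xi$ has mean zero and is independent of the bits. Therefore $-MjN^2\le\avg(H)\le0$, for every $\tau$.

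Enlarge the scope of each term of $r!\,H$ to exactly $r$ variables, and add a constant to make the term nonnegative. For each order of the scope, take as many copies of the corresponding constraint as the value of the term. In polynomial time, this gives an instance of {\sc Linear Ordering-AA} whose objective function is $r!\,H$ plus a constant. We choose the parameter to be the integer
\[
k=r!\,(s^2-\avg(H))=O\big(s^2N^{(j+1)/2}\big).
\]
This is a ``yes''-instance if and only if $\max H\ge s^2$.

Since $2-2/(r-4)=2j/(j+1)$, a bikernelization as in the statement would return $O(s^4N^{j-\varepsilon(j+1)/2})=o(t)$ bits. Lemma~\ref{lem:FS} completes the proof.
\end{proof}

The exponent $1$ in the number of variables is also optimal, under a different assumption. Two recent manuscripts \cite{Cla,OAI} announce that the Exponential Time Hypothesis is false, so we do not appeal to it. The Satisfiability Hypothesis of Stearns and Hunt \cite{SH} (see also \cite{MIT}) states that, for every $\varepsilon>0$, satisfiability of CNF formulas of length $\ell$ cannot be decided in time $O(2^{\ell^{1-\varepsilon}})$. The textbook reductions through {\sc 3-Sat} and {\sc Vertex Cover} turn such a formula into an instance of {\sc Acyclic Subdigraph} with $O(\ell)$ arcs. As in the proof above, this gives an instance of {\sc Linear Ordering-AA} of any arity $r\ge2$ with $O(\ell)$ constraints, and so with $k=O(\ell)$. Trying all orderings of a kernel with $O(k^{1-\varepsilon})$ variables would contradict the hypothesis.

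\section{Further Research}\label{sec:further}

Theorem~\ref{thm:degree} is strong enough for a single-exponential algorithm, but we do not expect it to be tight. For {\sc Acyclic Subdigraph} on oriented graphs, Berger and Shor \cite{BS} proved that the deviation is $\Omega(\sum_v\sqrt{\deg(v)})$, and this is best possible. We conjecture that the same bound holds for every integral $r$-local function $f$, with degrees taken in $G(f)$. Our argument does not give this, since it gains only a constant per variable in each round.

For a fixed arity, Theorems~\ref{thm:kernel} and~\ref{thm:lower} leave a gap in the exponent of the kernel size. In particular, we do not know whether every ternary Permutation-CSP parameterized above average has a kernel with $O(k^{2-\varepsilon})$ constraints for some $\varepsilon>0$.

Finally, Kundu et al.\ \cite{KPSXZ} derive $2^{o(k)}$-time algorithms for many parameterized problems from subexponential algorithms for {\sc Sat}. It would be interesting to do so for $\Pi$-AA. Theorem~\ref{thm:degree} shows that $O(k)$ bits suffice to describe a solution, but we see no way to express acyclicity by clauses of bounded width on $O(k)$ Boolean variables, even for $r=2$.

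\end{document}
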